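\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{{\bf R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}_{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\oU}{\overline{U}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Existence and singularities for a three-dimensional boundary value problem related to exceptional holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Donaldson \cite{D1} has shown that the boundary value problem for $G_{2}$-structures, reduced by three translations and a circle action, becomes a variational problem for a positive definite matrix-valued function on a domain in $\bR^{3}$. The boundary data amount to a pair of functions. His existence theorem (\cite{D1}, Proposition 7) applies to strictly convex domains and prescribes only the first of these. In this article we prescribe both.

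On any domain we determine exactly when the class of competitors is non-empty (Section 2) and solve the dual problem (Section 3). On a strictly convex domain we show that the same condition is necessary and sufficient for the existence of a weak solution, and that this solution is unique (Sections 4 and 5). It is real analytic in the interior, outside a closed set of zero area. In Section 6 we show that singularities cannot be avoided, confirming a doubt expressed in \cite{D1}.

\section{The variational problem}

Let $U\subset\bR^{n}$, $n\geq 2$, be a bounded connected open set with smooth boundary $\Sigma$ and outward unit normal $\nu$. A {\it layer current} is a functional
$$ \cL(f)=\int_{\Sigma}(a\,\partial_{\nu}f+bf), $$
where $a,b$ are smooth functions on $\Sigma$ and $a>0$. We sum over repeated indices, write $A\cdot B=A^{ij}B_{ij}$, and consider symmetric matrix-valued functions $\sigma$ such that
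\begin{equation}\label{eq:main}
\int\sigma\cdot D^{2}f=\cL(f)\qquad\mbox{for all } f\in C^{\infty}(\oU).
\end{equation}
For smooth $\sigma$, Green's formula shows that this is the equation $\partial_{i}\partial_{j}\sigma^{ij}=0$ together with two boundary conditions, the first of which is $\sigma^{ij}\nu_{i}\nu_{j}=a$. Let $\cS$ be the set of solutions of (\ref{eq:main}) which are smooth and positive definite on $\oU$, and put
$$ \Vol(\sigma)=\int_{U}(\det\sigma)^{1/n}. $$
Variational Problem I of \cite{D1} asks for a critical point of $\Vol$ on $\cS$, which by concavity is the same as a maximum. We call this a {\it classical solution}. Variational Problem II asks for a minimum of $\cL$ on the set $MA(U)$ of convex solutions of $\det D^{2}u=1$ which are smooth on $\oU$. When $n=3$ and $U$ is simply connected, $\cL$ encodes a circle-invariant triple of closed $2$-forms on $\Sigma\times S^{1}$ and $\cS$ describes its invariant hypersymplectic fillings. Classical solutions give torsion-free $G_{2}$-structures on $U\times S^{1}\times\bR^{3}$.

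On a non-convex domain ``convex'' will mean locally convex. Let $\cK$ be the set of convex functions on $U$ whose Hessian is a finite measure. The gradient of such a function has bounded variation, so the function and its gradient have integrable traces on $\Sigma$ and Green's formula remains valid. Thus $\cL$ is defined on $\cK$, and a smooth solution of (\ref{eq:main}) satisfies the same identity for all $f\in\cK$. We call $\cL$ {\it stable} if
$$ \cL(f)\geq 0 \mbox{ for all } f\in\cK, \mbox{ with equality if and only if $f$ is affine}. $$
The necessity of this condition was observed in \cite{D1}. By the determinant of a matrix-valued measure we mean that of the density of its absolutely continuous part. Put
$$ \cA=\{f\in\cK:\det D^{2}f\geq 1\mbox{ almost everywhere}\}. $$
We write $(u^{ij})$ for the inverse of $D^{2}u$, and ${\cal H}^{n-1}$ for Hausdorff measure.

\begin{thm}
For any $U$, the set $\cS$ is non-empty if and only if $\cL$ is stable. In that case let $s$ be the supremum of $\Vol$ on $\cS$.
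\begin{enumerate}
\item The minimum of $\cL$ on $\cA$ is $ns$. It is attained by a function $u$ which is unique up to the addition of an affine function.
\item The function $u$ is an Alexandrov solution of $\det D^{2}u=1$, real analytic outside a relatively closed set $Z\subset U$ with ${\cal H}^{n-1}(Z)=0$.
\item Any maximising sequence in $\cS$ has a subsequence converging in $L^{1}_{\rm loc}(U\setminus Z)$ to $Vu^{ij}$, where $V$ is a positive real analytic solution of $u^{ij}V_{ij}=0$ on $U\setminus Z$ with $\int V=s$.
\end{enumerate}
\end{thm}

This leaves open whether the limit satisfies the boundary conditions, since mass might concentrate on $Z$ or on $\Sigma$, and whether $V$ depends on the sequence. Define a {\it weak solution} to be an integrable solution of (\ref{eq:main}) which is smooth and positive definite outside a relatively closed ${\cal H}^{n-1}$-null subset of $U$, and which maximises $\Vol$ among all integrable semipositive solutions of (\ref{eq:main}). ``Strictly convex'' will mean that $\Sigma$ has positive principal curvatures.

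\begin{thm}
If $U$ is strictly convex, a weak solution exists if and only if $\cL$ is stable. It is then unique, has the form $\sigma^{ij}=Vu^{ij}$ of Theorem 1, and is the only maximiser of $\Vol$ among all semipositive matrix-valued measures on $\oU$ satisfying (\ref{eq:main}). Every maximising sequence in $\cS$ converges to $\sigma$ in $L^{1}(U)$, and
$$ \Vol(\sigma)=\sup_{\cS}\Vol=\frac{1}{n}\inf_{MA(U)}\cL. $$
\end{thm}

\begin{thm}
For every $U\subset\bR^{3}$ there is a stable layer current for which there is no classical solution.
\end{thm}

The closest earlier work, apart from \cite{D1}, is that of Le and Savin \cite{LS}. They minimise a functional $\int_{\Sigma}f\,d\sigma-\int_{U}f\,dA$, with no normal derivative term, over convex functions of prescribed determinant on a uniformly convex domain. Under a stability condition coming from toric geometry \cite{D0} they prove existence and uniqueness of the minimiser, and smoothness when $n=2$. They also give a singular minimiser when $n\geq 3$. Our argument for the uniqueness of $u$ ends in the same way as theirs. The first statement of Theorem 1 is a smooth analogue, with boundary conditions, of Strassen's theorem on the convex order \cite{St}; see \cite{BB} for related duality results. On the geometric side, Donaldson \cite{D2} established the ellipticity of the seven-dimensional problem, and Liu \cite{Liu} proved a compactness theorem for torsion-free triples with mean convex boundary. Li \cite{Li} solved the Dirichlet problem for maximal graphs, which arises from a different reduction.

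We use repeatedly the inequality, for semipositive matrices,
\begin{equation}\label{eq:amgm}
A\cdot B\geq n(\det A)^{1/n}(\det B)^{1/n}.
\end{equation}
When $\det B=1$, equality holds only for $A=(\det A)^{1/n}B^{-1}$. We also use the following facts about Alexandrov solutions of $\det D^{2}v=1$, for which \cite{F} is a general reference.
\begin{itemize}
\item[(M1)] The Dirichlet problem on a ball, with continuous boundary values, has a unique solution. The comparison principle holds, and functions in $\cA$ are subsolutions. Locally uniform limits of solutions are solutions. On a strictly convex domain, with smooth boundary values and any smooth positive right hand side, the solution is smooth up to the boundary \cite{CNS}.
\item[(M2)] Let $v$ be a solution on a convex open set, with supporting affine function $\ell$ at $x$. The set $\{v=\ell\}$ either is $\{x\}$ or has no extreme point in the open set \cite{C}. The section $S_{h}=\{v<\ell+h\}$ has volume at most $C(n)h^{n/2}$ (\cite{M}, Lemma 2.2).
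\item[(M3)] (Pogorelov) If $S_{h}$ is relatively compact in the domain then $v$ is real analytic in $S_{h}$, with interior estimates, and $D^{2}v(x)(y-x,y-x)\leq C(n)h$ for $y\in S_{h}$. In particular, locally uniform convergence of solutions is smooth convergence near any point where the limit is smooth.
\item[(M4)] (Mooney \cite{M}) A solution is strictly convex, hence real analytic, outside a relatively closed set of ${\cal H}^{n-1}$-measure zero. Removing such a set does not disconnect a domain.
\end{itemize}

\section{Stability and duality}

We first solve (\ref{eq:main}) without regard to positivity.

\begin{lem}
Suppose that $\Lambda(f)=\int_{U}gf+\int_{\Sigma}(a'\partial_{\nu}f+b'f)$ vanishes on affine functions, where $g,a',b'$ are smooth. Then there is a smooth symmetric $\tau$ on $\oU$ with $\int\tau\cdot D^{2}f=\Lambda(f)$ for all smooth $f$. It can be chosen to depend linearly and continuously on $(g,a',b')$, in the $C^{\infty}$ topology.
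\end{lem}

To see this, find functions $p,q_{1},\dots,q_{n}$ of integral zero such that, for all smooth $h$,
$$ \int_{U}\nabla p\cdot\nabla h=\int_{U}gh+\int_{\Sigma}b'h,\qquad \int_{U}\nabla q_{i}\cdot\nabla h=\int_{U}h\,\partial_{i}p+\int_{\Sigma}a'\nu_{i}h. $$
These are Neumann problems, with compatibility conditions $\Lambda(1)=0$ and $\Lambda(x^{i})=0$. Put $h=\partial_{i}f$ in the second and sum over $i$. This shows that the symmetric part of $(\partial_{j}q_{i})$ has the required property.

\medskip

Let $E$ be the space of smooth symmetric $\tau$ on $\oU$ with $\int\tau\cdot D^{2}f=0$ for all smooth $f$.

\begin{lem}
A finite semipositive matrix-valued measure $M$ on $\oU$ which annihilates $E$ has the form $M=D^{2}f+m\,\nu\otimes\nu$, where $f\in\cK$ and $m$ is a non-negative measure on $\Sigma$. Hence for any smooth solution $\sigma_{1}$ of (\ref{eq:main}) we have
$$ \int\sigma_{1}\cdot M=\cL(f)+\int_{\Sigma}a\,dm. $$
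\end{lem}

Let $\Pi$ be the $L^{2}(U)$ projection onto the affine functions. For $g\in C^{\infty}_{c}(U)$, let $\tau_{g}$ be given by Lemma 1 for the data $(g-\Pi g,0,0)$. Then $g\mapsto\int\tau_{g}\cdot M$ is a distribution $f$ on $U$. If $\tau$ has compact support in $U$ and $g=\partial_{i}\partial_{j}\tau^{ij}$, then $\Pi g=0$ and $\tau-\tau_{g}\in E$. This says that $D^{2}f=M$ on $U$, so $f\in\cK$. By Green's formula $D^{2}f$ annihilates $E$, and therefore so does the restriction of $M$ to $\Sigma$.

Now take a smooth function $\rho$ with $\rho=0$ and $\nabla\rho=\nu$ on $\Sigma$, and vector fields $X,Y$ on $\oU$ with $X$ tangent to $\Sigma$. Put
$$ h^{ikj}=\rho\,(X^{i}\partial_{k}\rho-X^{k}\partial_{i}\rho)Y^{j},\qquad \tau^{ij}=\partial_{k}(h^{ikj}+h^{jki}). $$
Since $h$ vanishes on $\Sigma$ and is skew in $i,k$, one integration by parts shows that $\tau\in E$. On $\Sigma$ we have $\tau=X\otimes Y+Y\otimes X$. So the restriction of $M$ to $\Sigma$ has only a $\nu\otimes\nu$ component, which proves the Lemma.

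\begin{prop}
The set $\cS$ is non-empty if and only if $\cL$ is stable. In that case $\cL$ attains its minimum on $\cA$, and the minimum is $ns$.
\end{prop}

If $\sigma\in\cS$ then $\cL(f)=\int\sigma\cdot D^{2}f$ on $\cK$, so $\cL$ is stable. Conversely, suppose that $\cL$ is stable. Lemma 1 gives a smooth solution $\sigma_{1}$ of (\ref{eq:main}). In the Banach space of continuous symmetric matrix-valued functions on $\oU$, let $\cP$ be the open cone of positive definite ones, so that $\cS=(\sigma_{1}+E)\cap\cP$. If this is empty, the Hahn--Banach theorem gives a non-zero semipositive measure $M$ which annihilates $E$ and has $\int\sigma_{1}\cdot M\leq 0$. In the notation of Lemma 2 we get $\cL(f)+\int a\,dm\leq 0$. By stability $f$ is affine and $m=0$. So $M=0$, a contradiction.

For the second statement take $\sigma_{1}\in\cS$. By (\ref{eq:amgm}), $\cL\geq ns$ on $\cA$, and in particular $0<s<\infty$. The set ${\cal O}=\{\sigma\in\cP:\Vol(\sigma)>s\}$ is open, convex and disjoint from $\sigma_{1}+E$. So there is a non-zero measure $M$, annihilating $E$, with $\int\sigma\cdot M>\int\sigma_{1}\cdot M$ for all $\sigma\in{\cal O}$. It is semipositive, since ${\cal O}+\cP\subset{\cal O}$, and we may normalise it so that $\int\sigma_{1}\cdot M=ns$. By homogeneity and continuity,
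$$ \int\sigma\cdot M\geq n\Vol(\sigma) $$
for all continuous semipositive $\sigma$. Take $\sigma=\phi A$, with $\phi\geq 0$ a function and $A$ in a countable dense set of positive matrices of determinant $1$. We find that $\det M\geq 1$ almost everywhere. So the function $f$ of Lemma 2 lies in $\cA$ and has $\cL(f)\leq ns$, as required.

\section{The minimiser}

Here we complete the proof of Theorem 1. Let $\cL$ be stable, let $\sigma_{k}$ be a maximising sequence in $\cS$ and put $V_{k}=(\det\sigma_{k})^{1/n}$. By (\ref{eq:main}), the integral of $\tr\sigma_{k}$ is $\cL(|x|^{2}/2)$ for every $k$.

The $V_{k}$ are bounded in $L^{n/(n-1)}(U)$, by an argument in the spirit of \cite{Se}. Fix an open ball $B_{0}\supset\oU$. Given a smooth positive $g$ on $\overline{B}_{0}$, solve $\det D^{2}v=g^{n}$ with zero boundary values. Alexandrov's estimate and convexity give $\Vert v\Vert_{C^{1}(\oU)}\leq C\Vert g\Vert_{L^{n}}$. So by (\ref{eq:amgm})
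$$ n\int_{U}gV_{k}\leq\cL(v)\leq C\Vert g\Vert_{L^{n}(B_{0})}, $$
which gives the bound. Passing to a subsequence, $V_{k}$ converges weakly in $L^{n/(n-1)}$ to some $V\geq 0$, with $\int V=s$.

If $v$ is any minimiser of $\cL$ on $\cA$, the non-negative measures $\sigma_{k}\cdot D^{2}v-nV_{k}$ have total mass $ns-n\Vol(\sigma_{k})$, which tends to zero. This has two consequences.
\begin{itemize}
\item[(a)] $\det D^{2}v=1$ almost everywhere on $\{V>0\}$.
\item[(b)] Suppose that $v$ is a smooth solution of $\det D^{2}v=1$ on a connected open set $O$. Then $\sigma_{k}-V_{k}v^{ij}\rightarrow 0$ in $L^{1}_{\rm loc}(O)$. On $O$, the function $V$ is either zero or a positive real analytic solution of $v^{ij}V_{ij}=0$.
\end{itemize}
For (a), note that $\int V_{k}\min\{1,(\det D^{2}v)^{1/n}-1\}\rightarrow 0$. For (b), by compactness and homogeneity there is for each $\delta>0$ a $C_{\delta}$ such that all semipositive $A$ satisfy
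$$ |A-(\det A)^{1/n}I|\leq\delta\tr A+C_{\delta}\left(\tr A-n(\det A)^{1/n}\right). $$
We apply this to $(D^{2}v)^{1/2}\sigma_{k}(D^{2}v)^{1/2}$ to get the convergence. It follows that $\partial_{i}\partial_{j}(Vv^{ij})=0$ on $O$. Since $\partial_{i}v^{ij}=0$, the rest is elliptic regularity and the strong maximum principle.

Now fix a minimiser $u$ and a ball $B$ with $\overline{B}\subset U$. Let $\tilde{u}$ be equal to $u$ outside $B$, and inside $B$ to the Alexandrov solution with the same boundary values. By (M1), $\tilde{u}\geq u$, and this implies that $\tilde{u}$ is convex across $\partial B$. It lies in $\cA$ and agrees with $u$ near $\Sigma$, so it is another minimiser. By (M4) and (b), either $V>0$ almost everywhere in $B$ or $V=0$ almost everywhere in $B$. As $U$ is connected and $\int V>0$, we conclude that $V>0$ almost everywhere in $U$. So by (a), {\it every minimiser has Hessian determinant $1$ almost everywhere}.

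If $\tilde{u}\neq u$, choose a small strictly convex quadratic function $q$, negative on $\overline{B}$, with $\tilde{u}+q>u$ somewhere in $B$. Replacing $u$ in $B$ by $\max(u,\tilde{u}+q)$ gives a minimiser with determinant greater than $1$ on an open set, which is impossible. So $u$ is an Alexandrov solution, and the second item of Theorem 1 follows from (M4). We take $Z$ to be the set of points near which $u$ is not smooth, and write $R=U\setminus Z$.

The average of two minimisers is a minimiser, so by strict concavity of $\log\det$ their Hessians agree almost everywhere. Both are smooth on a common dense connected open set, so they differ by an affine function.

It remains to prove strong convergence. By (b), on $R$ we have
$$ \partial_{i}\partial_{j}\left(u^{ij}(V_{k}-V)\right)=\partial_{i}\partial_{j}g_{k}^{ij} $$
with $g_{k}\rightarrow 0$ in $L^{1}_{\rm loc}(R)$. A parametrix gives $V_{k}-V=Pg_{k}+S(V_{k}-V)$, where $P$ is a properly supported pseudodifferential operator of order zero and $S$ is smoothing. Since $P$ is locally of weak type $(1,1)$, $V_{k}\rightarrow V$ locally in measure. The $L^{n/(n-1)}$ bound then gives convergence in $L^{1}$, and the third item of Theorem 1 follows from (b).

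\section{The singular set is removable}

On $R$ we write
$$ \Box f=u^{ij}f_{ij}=\partial_{i}(u^{ij}f_{j}),\qquad\langle df,dg\rangle=u^{ij}f_{i}g_{j}, $$
and $\Vert\cdot\Vert$ for norms in the metric $D^{2}u$. Let $w=\Delta u\geq n$, where $\Delta$ is the Euclidean Laplacian. We need a form of the calculation behind Pogorelov's estimate. Differentiating $\log\det D^{2}u=0$ shows that $A_{k}=D^{2}(\partial_{k}u)$ is trace-free for the metric $D^{2}u$, and that $\Box w=\sum_{k}\Vert A_{k}\Vert^{2}$. In particular $\Box w$ vanishes only where $D^{3}u$ does. The eigenvalues of a trace-free symmetric form $A$ have squares at most $\frac{n-1}{n}\Vert A\Vert^{2}$, so $\Vert du_{kk}\Vert^{2}\leq\frac{n-1}{n}\Vert A_{k}\Vert^{2}u_{kk}$ for each $k$. By the Cauchy--Schwarz inequality, $\Vert dw\Vert^{2}\leq\frac{n-1}{n}w\,\Box w$. Hence
\begin{equation}\label{eq:pog}
\Box\log w\geq\frac{1}{n-1}\Vert d\log w\Vert^{2},\qquad -\Box(w^{-1/n})\geq n^{-3}w^{-1-1/n}\,\Box w.
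\end{equation}

\begin{lem}
The functions $\tr(u^{ij})$ and $\Vert d\log w\Vert^{2}$ are integrable on $K\cap R$ for every compact $K\subset U$, and $w(x)\rightarrow\infty$ as $x\in R$ approaches a point of $Z$.
\end{lem}

Take a ball $B$ with $\overline{B}\subset U$, and $\chi\in C^{\infty}_{c}(B)$. Approximating the boundary values of $u$, we get smooth solutions $v$ on $B$ which converge to $u$ uniformly, and smoothly on compact subsets of $R\cap B$. On the support of $\chi$ their gradients are uniformly bounded. The integral of $\det(I+D^{2}v)$ is the volume of the image of $x\mapsto x+\nabla v$, so
$$ \int_{{\rm supp}\,\chi}\tr(v^{ij})\leq\int_{{\rm supp}\,\chi}\det(I+D^{2}v)\leq C. $$
Multiply the first inequality in (\ref{eq:pog}), for $v$, by $\chi^{2}$ and integrate by parts. With norms defined by $v$, this gives
$$ \int\chi^{2}\Vert d\log\Delta v\Vert^{2}\leq 4(n-1)^{2}\int\Vert d\chi\Vert^{2}\leq C. $$
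The first statement follows from Fatou's lemma.

For the second, let $x_{k}\in R$ tend to $x\in Z$ and let $B$ be a small ball centred at $x$. Let $\ell_{k}$ be the tangent function at $x_{k}$ and $h_{k}=\min_{\partial B}(u-\ell_{k})>0$. Then $h_{k}\rightarrow 0$, for otherwise a limit of the $\ell_{k}$ would give a relatively compact section around $x$, and $x$ would lie in $R$. The section of height $h_{k}$ at $x_{k}$ reaches $\partial B$, so by (M3) the least eigenvalue of $D^{2}u(x_{k})$ is $O(h_{k})$. As the determinant is $1$, the trace tends to infinity.

\begin{prop}
Let $F\geq 0$ be locally Lipschitz on $R$, with $-\Box F$ a non-negative measure on $R$ and $F\tr(u^{ij})$ integrable. Then for all non-negative $\phi\in C^{\infty}_{c}(U)$,
$$ \int_{R}\phi\,(-\Box F)\leq-\int_{R}F\,\Box\phi. $$
\end{prop}

Let $\theta:\bR\rightarrow[0,1]$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\eta_{N}=\theta(\log w-N)$. By Lemma 3, $\eta_{N}$ vanishes near $Z$ and increases to $1$ on $R$, and $\int_{K}\Vert d\eta_{N}\Vert^{2}\rightarrow 0$ for compact $K\subset U$.

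The function $F_{m}=\min(F,m)$ also has $-\Box F_{m}\geq 0$. Testing this against $\chi^{2}\eta_{N}^{2}(m-F_{m})$, for $\chi\in C^{\infty}_{c}(U)$, gives
$$ \int\chi^{2}\eta_{N}^{2}\Vert dF_{m}\Vert^{2}\leq 4m^{2}\int\Vert d(\chi\eta_{N})\Vert^{2}. $$
The right hand side is bounded in $N$, so $\Vert dF_{m}\Vert^{2}$ is integrable on $K\cap R$. Now
$$ \int\phi\,\eta_{N}(-\Box F_{m})=\int\langle\phi\,dF_{m}-F_{m}\,d\phi,\,d\eta_{N}\rangle-\int\eta_{N}F_{m}\Box\phi, $$
and the first integral on the right tends to zero as $N\rightarrow\infty$. The measure $-\Box F_{m}$ is non-negative and equals $-\Box F$ on the open set $\{F<m\}$. So we obtain the Proposition on letting $N\rightarrow\infty$ and then $m\rightarrow\infty$.

\section{Behaviour at the boundary}

In this section $U$ is strictly convex and we prove Theorem 2. Take the origin in $U$ and let ${\rm dist}$ denote the distance to $\Sigma$. Fix $\psi\in C^{\infty}(\oU)$, vanishing on $\Sigma$, with $D^{2}\psi$ negative definite on $\oU$. Then $\psi$ is comparable to ${\rm dist}$.

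\subsection{Smoothing}

Choose $c>0$ with $B_{2c}(0)\subset U$, and let $\zeta_{\epsilon}$ be a standard mollifier supported in $B_{c\epsilon}(0)$. For $f\in\cK$ and $0<\epsilon<1/2$ put
$$ f_{\epsilon}(x)=(1-\epsilon)^{-2}(f*\zeta_{\epsilon})((1-\epsilon)x). $$
This is smooth and convex on $\oU$. Its Hessian is an average of $D^{2}f$, so $f_{\epsilon}\in\cA$ if $f\in\cA$. If $\sigma_{1}$ is a smooth solution of (\ref{eq:main}) then
\begin{equation}\label{eq:smooth}
\cL(f_{\epsilon})=\int_{U}\sigma_{1,\epsilon}\cdot D^{2}f,\qquad\sigma_{1,\epsilon}(y)=\int_{U}\sigma_{1}(x)\,\zeta_{\epsilon}((1-\epsilon)x-y)\,dx.
\end{equation}
The $\sigma_{1,\epsilon}$ are bounded and converge pointwise to $\sigma_{1}$ in $U$, so $\cL(f_{\epsilon})\rightarrow\cL(f)$.

We can now see that stability is necessary. Let $\sigma$ be a weak solution, smooth and positive definite on the dense connected open set $R'$. Then $\cL$ vanishes on affine functions, so $\sigma_{1}$ exists by Lemma 1. For $f\in\cK$ and $\chi\in C_{c}(R')$ with $0\leq\chi\leq 1$ we have
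$$ \cL(f)=\lim\int\sigma\cdot D^{2}f_{\epsilon}\geq\int\chi\,\sigma\cdot D^{2}f. $$
So $\cL(f)\geq 0$, and equality forces $f$ to be affine on $R'$ and hence on $U$.

From now on $\cL$ is stable. Take $\sigma_{1}\in\cS$. Then $\sigma_{1,\epsilon}\leq(1+C\epsilon)\sigma_{1}$, and $\sigma_{1,\epsilon}=0$ where ${\rm dist}<c\epsilon$. Since $u$ is a minimiser, (\ref{eq:smooth}) gives
$$ ns\leq\cL(u_{\epsilon})\leq(1+C\epsilon)\left(ns-\int_{{\rm dist}<c\epsilon}\sigma_{1}\cdot D^{2}u\right). $$
Hence
\begin{equation}\label{eq:layer}
\cL(u_{\epsilon})\leq ns+C\epsilon,\qquad\int_{{\rm dist}<\epsilon}\Delta u\leq C\epsilon.
\end{equation}
The element of $MA(U)$ with the same boundary values as $u_{\epsilon}$ lies above $u_{\epsilon}$. So it has no larger outward derivative, and no larger value of $\cL$. This proves that $\inf_{MA(U)}\cL=ns$.

Let $\mu$ be a semipositive matrix-valued measure on $\oU$ satisfying (\ref{eq:main}), and now write $V=(\det\mu)^{1/n}$. The measure
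$$ e_{\epsilon}=\mu\cdot D^{2}u_{\epsilon}-nV $$
is non-negative, with total mass $\cL(u_{\epsilon})-n\Vol(\mu)$. Thus $\Vol(\mu)\leq s$, and we call $\mu$ {\it maximal} if equality holds. By Theorem 1, any weak limit on $\oU$ of a maximising sequence is maximal, so maximal measures exist.

If $\mu$ is maximal then $e_{\epsilon}$ has mass at most $C\epsilon$. Since $u_{\epsilon}\rightarrow u$ smoothly on compact subsets of $R$, equality holds in (\ref{eq:amgm}) there and $\mu=Vu^{ij}$ on $R$. As before, $V$ is a positive solution of $\Box V=0$ on $R$. Finally, we put the convex function $\epsilon(e^{-\psi/\epsilon}-1)$ in (\ref{eq:main}). Its Hessian is at least $\epsilon^{-1}e^{-\psi/\epsilon}d\psi\otimes d\psi$ and its $C^{1}$ norm is bounded, so
\begin{equation}\label{eq:normal}
\int_{\psi\leq\epsilon}\mu(d\psi,d\psi)\leq C\epsilon.
\end{equation}

\subsection{The first boundary condition}

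Fix a smooth $\kappa\geq 0$ of integral $1$, supported in $(1,2)$. Let $\gamma_{\epsilon}$ be the function on $\bR$ which vanishes near $0$ and has $\gamma_{\epsilon}''(t)=\epsilon^{-1}\kappa(t/\epsilon)$. Then $0\leq\gamma_{\epsilon}'\leq 1$, and $\gamma_{\epsilon}(\psi)\rightarrow\psi$. For $F$ as in Proposition 2, the choice $\phi=\gamma_{\epsilon}(\psi)$ gives
\begin{equation}\label{eq:green}
\int_{R}\gamma_{\epsilon}(\psi)(-\Box F)+\int_{R}\gamma_{\epsilon}''(\psi)F\,\Vert d\psi\Vert^{2}\leq\int_{R}F\,(-\Box\psi).
\end{equation}
To use this we need to know the second integrand near $\Sigma$. Let $\mu$ be maximal. For $x\in\Sigma$ and small $r>0$, let $T_{r}(x)$ be the value of $V\Vert d\psi\Vert^{2}$ at the point $x-r\nu(x)$, or zero if this point is in $Z$. The boundary condition suggests that $T_{r}$ should approach $T=a|\nabla\psi|^{2}$. We need only one half of this statement.

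\begin{prop}
$\int_{\Sigma}(T-T_{r})_{+}\rightarrow 0$ as $r\rightarrow 0$.
\end{prop}

The proof is a blow-up argument at a typical point of $\Sigma$. We divide it into four steps.

\medskip

{\bf Step 1: bounds at most points.} There is a constant $\Gamma>1$ such that, for $x\in\Sigma$, the values of $D^{2}u_{r}$ on $B_{r}(x)\cap\oU$ are averages of $D^{2}u$ over balls of radius $cr$ contained in $B_{\Gamma r}(x)\cap U$. For $r$ less than some small $r_{0}$ put
$$ N(x,r)=r^{-n}\int_{B_{\Gamma r}(x)}\left(\Delta u+e_{r}+\mu(d\psi,d\psi)\right), $$
where $\Delta u$ is regarded as a measure on $U$. By (\ref{eq:layer}), (\ref{eq:normal}) and Fubini's theorem, $\int_{\Sigma}N(\cdot,r)\leq C$ for all such $r$. We claim that
\begin{equation}\label{eq:mass}
N(x,r)\leq K\quad\Longrightarrow\quad\int_{B_{r}(x)}\tr\mu\leq C(K)r^{n}.
\end{equation}
Indeed, on $B_{r}(x)\cap\oU$ the matrix $D^{2}u_{r}$ is bounded by $CK$ and has determinant at least $1$. So it is at least $2\delta I$ for some $\delta=\delta(K)>0$, and $2\delta\tr\mu\leq e_{r}+nV$. Near $\Sigma$ the matrix $\delta I+C_{\delta}\,d\psi\otimes d\psi$ has determinant at least $1$, for suitable $C_{\delta}$. So (\ref{eq:amgm}) gives $nV\leq\delta\tr\mu+C_{\delta}\,\mu(d\psi,d\psi)$, and the claim follows.

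\medskip

{\bf Step 2: a third derivative estimate.} Let $f=w^{-1/n}$ and $F=fV/(f+V)$. This is a concave function of $(f,V)$, so by (\ref{eq:pog})
$$ -\Box F\geq n^{-3}\Theta,\qquad\Theta=\frac{V^{2}}{(f+V)^{2}}\,w^{-1-1/n}\,\Box w\geq 0. $$
Since $F\leq V$, the function $F\tr(u^{ij})$ is integrable. So (\ref{eq:green}) applies, and $\psi\Theta$ is integrable on $R$. Put
$$ J(x,r)=r^{1-n}\int_{B_{r}(x)\cap R}\psi\,\Theta. $$
Then $\int_{\Sigma}J(\cdot,r)\leq C\int_{{\rm dist}<r}\psi\Theta$, which tends to zero with $r$.

It suffices to prove the Proposition along some subsequence of any given sequence $r_{k}\rightarrow 0$. So we may assume that, for almost every $x$, we have $J(x,jr_{k})\rightarrow 0$ for every positive integer $j$. Let
$$ N_{k}(x)=\sum_{1\leq j<r_{0}/r_{k}}j^{-2}N(x,jr_{k}), $$
so that $\int_{\Sigma}N_{k}\leq C$. We will prove the following statement, for each such $x$ and each $K$.
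\begin{quote}
$(*)$\quad Any subsequence along which $N_{k}(x)\leq K$ has a further subsequence along which $\lim T_{r_{k}}(x)\geq T(x)$.
\end{quote}
Given this, the function equal to $(T-T_{r_{k}})_{+}$ on $\{N_{k}\leq K\}$ and to zero elsewhere tends to zero almost everywhere. The set $\{N_{k}>K\}$ has area at most $C/K$. So $\limsup\int_{\Sigma}(T-T_{r_{k}})_{+}\leq C/K$ for every $K$, and the Proposition follows.

\medskip

{\bf Step 3: the blow-up.} Take orthonormal co-ordinates $y$ centred at $x$, with $\nu(x)=-e_{n}$. The domains $r_{k}^{-1}U$ exhaust the half-space $H=\{y^{n}>0\}$. Consider the functions $r_{k}^{-2}u(r_{k}y)$, normalised by subtracting a supporting affine function at $e_{n}$. The bound on $N_{k}(x)$ bounds the mass of their Laplacians on bounded sets. So a subsequence converges locally uniformly on $H$ to an Alexandrov solution $u_{\infty}$.

This limit is smooth. For by (M2) its sections are convex open sets of finite volume, hence bounded. So the closure of the contact set of a supporting function at a point of $H$ is compact, and it has an extreme point in $H$. By (M2) again the contact set is a single point, and (M3) applies. In particular, any compact subset of $H$ lies in $r_{k}^{-1}R$ for large $k$, and the convergence on it is smooth.

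Rescale $\mu$ so that its density at $y$ is the original density at $r_{k}y$. By (\ref{eq:mass}), a subsequence converges weakly to a locally finite semipositive measure $\mu_{\infty}$ on $\overline{H}$. By interior estimates $V(r_{k}y)$ converges smoothly on compact subsets of $H$ to some $V_{\infty}\geq 0$. On $H$ we have $\mu_{\infty}=V_{\infty}u_{\infty}^{ij}$ and $u_{\infty}^{ij}\partial_{i}\partial_{j}V_{\infty}=0$. Putting $r_{k}^{2-n}\phi(y/r_{k})$ in (\ref{eq:main}) and passing to the limit, we get
\begin{equation}\label{eq:limit}
\int_{\overline{H}}\mu_{\infty}\cdot D^{2}\phi=-a(x)\int_{\partial H}\partial_{n}\phi\qquad\mbox{for all }\phi\in C^{\infty}_{c}(\bR^{n}).
\end{equation}
Take $\phi=\chi(y^{1},\dots,y^{n-1})\,\delta^{2}\beta(y^{n}/\delta)$, where $\chi,\beta$ have compact support, $\beta(0)=\beta'(0)=0$ and $\beta''(0)=1$. Letting $\delta\rightarrow 0$, we see that $\mu_{\infty}^{nn}$ gives no mass to $\partial H$. By semipositivity the same holds for every $\mu_{\infty}^{ni}$. So if $\phi$ vanishes on $\partial H$, the part of $\mu_{\infty}$ on $\partial H$ does not contribute to (\ref{eq:limit}), and
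\begin{equation}\label{eq:dirichlet}
\int_{H}V_{\infty}u_{\infty}^{ij}\,\phi_{ij}=-a(x)\int_{\partial H}\partial_{n}\phi.
\end{equation}

\medskip

{\bf Step 4: identifying the limit.} By (\ref{eq:dirichlet}), $V_{\infty}$ is not identically zero, so it is positive. Under the rescaling $\Theta$ is multiplied by $r_{k}^{2}$, and $r_{k}^{-1}\psi(r_{k}y)\rightarrow|\nabla\psi(x)|\,y^{n}$. So the condition $J(x,jr_{k})\rightarrow 0$ for all $j$ says that the function $\Theta$ formed from $u_{\infty},V_{\infty}$ vanishes on $H$. Hence $D^{3}u_{\infty}=0$, and $(u_{\infty}^{ij})$ is a constant matrix $A$.

Put $h=V_{\infty}-a(x)/A^{nn}$. This is locally integrable on $\overline{H}$, and (\ref{eq:dirichlet}) says that $\int_{H}h\,A\cdot D^{2}\phi=0$ whenever $\phi$ vanishes on $\partial H$. Make a linear change of variables which preserves $H$ and takes $A$ to $I$. Then the odd reflection of $h$ is harmonic on $\bR^{n}$ as a distribution. So $h$ is continuous on $\overline{H}$ and vanishes on $\partial H$. It is also bounded below on $H$, so $h\geq 0$ by the Phragm\'en--Lindel\"of principle. Therefore, in the original co-ordinates,
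$$ \lim T_{r_{k}}(x)=V_{\infty}(e_{n})A^{nn}|\nabla\psi(x)|^{2}\geq T(x). $$
This proves $(*)$, and with it Proposition 3.

\subsection{Absolute continuity and uniqueness}

Let $\mu_{1},\mu_{2}$ be maximal measures, possibly equal, given on $R$ by $V_{1}u^{ij}$ and $V_{2}u^{ij}$. We apply (\ref{eq:green}) to $F=\min(V_{1},V_{2})$, and evaluate the second integral in the co-ordinates $(x,r)\mapsto x-r\nu(x)$. The Jacobian is $1+O(r)$. The weight $\gamma_{\epsilon}''(\psi)$ is $O(\epsilon^{-1})$ and is supported where $r=O(\epsilon)$. Its integral with respect to $r$ tends to $|\nabla\psi(x)|^{-1}$, uniformly in $x$. So Proposition 3, for $\mu_{1}$ and $\mu_{2}$, gives
$$ \int_{R}F\,(-\Box\psi)\geq\liminf_{\epsilon\rightarrow 0}\int_{R}\gamma_{\epsilon}''(\psi)F\,\Vert d\psi\Vert^{2}\geq\int_{\Sigma}a|\nabla\psi|. $$
The last integral is $-\cL(\psi)$, which by (\ref{eq:main}) equals $\int_{\oU}\mu_{1}\cdot(-D^{2}\psi)$. Thus
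$$ \int_{\oU}\left(\mu_{1}-Fu^{ij}\right)\cdot(-D^{2}\psi)\leq 0. $$
The measure $\mu_{1}-Fu^{ij}$ is semipositive and $-D^{2}\psi$ is positive definite on $\oU$. So $\mu_{1}=Fu^{ij}$, and in the same way $\mu_{2}=Fu^{ij}$.

We have shown that there is exactly one maximal measure, and that it is an integrable function $\sigma=Vu^{ij}$. This is a weak solution. Any weak solution has volume at least $s$, so it is maximal and equal to $\sigma$.

Finally, let $\sigma_{k}$ be a maximising sequence. By Theorem 1 and this uniqueness, $\sigma_{k}\rightarrow\sigma$ in $L^{1}_{\rm loc}(R)$. All these matrices are semipositive, and $\int\tr\sigma_{k}=\cL(|x|^{2}/2)=\int\tr\sigma$. So no mass is lost near $Z\cup\Sigma$, and the convergence holds in $L^{1}(U)$. This completes the proof of Theorem 2.

\section{Further remarks}

\subsection{Singularities}

We prove Theorem 3 using the local model in Section 4.1 of \cite{D1}, which is built on Pogorelov's singular solution. What has to be added is that this model gives global stable data, and that no other, smooth, solution has the same data.

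Write points of $\bR^{3}$ as $(t,y)$, with $t=x^{1}$ and $y=(x^{2},x^{3})$, and put $r=|y|$. For $u=r^{4/3}h(t)$ we have
$$ \det D^{2}u=\frac{16}{27}\,h\left(hh''-4(h')^{2}\right). $$
Let $h$ be the solution of the equation $\det D^{2}u=1$ with $h(0)=1$ and $h'(0)=0$. Put $g=\frac{4}{3}h-2th'$, and choose $t_{0}>0$ so that $h$, $h''$ and $g$ are positive for $|t|\leq t_{0}$. On this slab $u$ is convex and $C^{1}$, with locally integrable Hessian. The function $V=r^{4/3}g$ is the derivative of $u$ along the trace-free linear vector field $r\partial_{r}-2t\partial_{t}$, so $\Box V=0$ away from the axis. For $\sigma^{ij}=Vu^{ij}$, and $\alpha,\beta\in\{2,3\}$, we compute
$$ \sigma^{11}=\frac{16}{27}gh^{2},\qquad\sigma^{1\alpha}=-\frac{16}{9}ghh'x^{\alpha}, $$
$$ \sigma^{\alpha\beta}=\frac{4}{3}ghh''x^{\alpha}x^{\beta}+\frac{3g}{4h}\left(r^{2}\delta^{\alpha\beta}-x^{\alpha}x^{\beta}\right). $$
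So $\sigma$ is smooth on the whole slab and satisfies $\partial_{i}\partial_{j}\sigma^{ij}=0$ there. It is positive definite off the axis. On the axis it is a positive multiple of $\partial_{t}\otimes\partial_{t}$.

Given $U$, Sard's theorem provides a line which meets $U$ and is transverse to $\Sigma$. The problem is invariant under volume-preserving affine maps, so we may suppose that this line is the axis and that $\oU$ lies in the slab. Then $\sigma^{ij}\nu_{i}\nu_{j}>0$ on $\Sigma$, so $\cL(f)=\int_{U}\sigma\cdot D^{2}f$ is a layer current. It is stable, because a convex function whose Hessian vanishes off the axis is affine. In particular $\cS$ is non-empty, by Theorem 1.

For $f\in\cA$ we have $\cL(f)\geq 3\int V=\cL(u)$, so $u$ is the minimiser. Suppose that $\sigma'$ were a classical solution. Applying Theorem 1 to the constant sequence $\sigma'$, we would have
$$ D^{2}u=(\det\sigma')^{1/3}(\sigma')^{-1} $$
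off the axis, and this is bounded. But $u_{rr}=\frac{4}{9}hr^{-2/3}$ is not bounded. This proves Theorem 3. When $U$ is strictly convex, Theorems 1 and 2 show that Variational Problem II has no solution for these data either, and that $\sigma$ is the weak solution.

\subsection{The modified problem}

Let $U$ be strictly convex and fix $a$. The solution in Proposition 7 of \cite{D1} solves the full problem for one particular function $b$, characterised by the fact that the minimiser $u$ can be taken to vanish on $\Sigma$. Theorem 2 treats every $b$ for which $\cS$ is non-empty. By Lemma 1 these form an open convex subset of the affine space, of codimension $n+1$ in $C^{\infty}(\Sigma)$, on which $\cL$ annihilates the affine functions.

\subsection{Remaining questions}

Our results fall short of a complete regularity theory in two ways. First, the weak solution attains its boundary values in the sense of (\ref{eq:main}), but we have not shown that it is smooth up to $\Sigma$ at points outside the closure of $Z$. Second, for a domain which is not strictly convex we have only Theorem 1. There we do not know whether $V$ is unique, or whether a maximising sequence can concentrate on $Z\cup\Sigma$.

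\end{document}
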